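\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\En}{\mathrm{En}}
\newcommand{\hskn}{K3^{[n]}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Mon}{Mon}
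\DeclareMathOperator{\rk}{rk}

\title[Maximal families of non-symplectic involutions]{Maximal families of non-symplectic involutions on manifolds of $\hskn$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximal families of manifolds of $\hskn$-type with a non-symplectic involution, for every $n\geq 2$ and with no assumption on the number of moduli. They all have dimension $19$ or $20$, and their list is governed by class groups of binary quadratic forms. We also solve the finer problem in which the involution is required to specialize together with the manifold. Further maximal families then appear, in dimensions between $10$ and $19$. In both settings we decide which families are irreducible.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to find all the maximal families of IHS manifolds of $\hskn$-type with a non-symplectic involution, i.e.\ the families from which all the others arise by specialization. For $K3$ surfaces the answer follows from Nikulin's classification \cite{nikulin}, as explained by Artebani, Sarti and Taki \cite[Thm.~9.5]{AST}. For $n=2$, non-symplectic involutions were studied by Beauville \cite{BeauInv}, by Ohashi and Wandel \cite{OW} and by Boissi\`ere, Camere and Sarti \cite{BCS}. Joumaah \cite{joumaah} described their deformation types for all $n$ in terms of chambers in the invariant lattice.

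Our starting point is a theorem of Camere, Cattaneo and Cattaneo \cite[Thm.~3.11]{CCC}. For $2\leq n\leq 5$ they list two or three moduli spaces whose closures contain every manifold with an involution deforming in dimension $d\geq 19$, and they show that only one of these spaces is reducible. We remove both hypotheses, $n\leq 5$ and $d\geq 19$.

A statement about closures does not keep track of the involution: the involutions of the larger family may converge to a birational map different from the given one. We therefore classify the maximal families of \emph{pairs} as well. The closest earlier result in this direction is due to Flapan, Macr\`i, O'Grady and Sacc\`a \cite[\S 2]{FMOS}, who pass from an invariant lattice of rank two to one of rank one by contracting a divisor and smoothing. The idea of using an exceptional divisor to enlarge the family is theirs; we carry it out in any rank, by a different argument, and we prove a converse.

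\subsection*{Involutions and their moduli spaces}

Put $m=n-1$ and fix a primitive vector $v$ of square $2m$ in the Mukai lattice $M=U^{\oplus 4}\oplus E_8^{\oplus 2}$. The second cohomology lattice of a manifold of $\hskn$-type is isometric to $L=L_n=v^\perp$, and it has an embedding in $M$ which is canonical up to $O(M)$ \cite[Cor.~9.5]{markman}. As in \cite{joumaah}, all marked manifolds $(X,\eta)$ are taken in one connected component of their moduli space, for which this embedding is $L\subset M$. We use $\eta$ to identify $H^2(X,\IZ)$ with $L$. The monodromy group $\Mon^2(L)$ consists of the orientation preserving isometries which extend to $M$ \cite[Lemma~9.2]{markman}.

A hyperbolic sublattice $T\subset L$ is \emph{admissible} if it is the invariant lattice of an involution $\rho_T\in\Mon^2(L)$. Two such lattices are \emph{equivalent} if they lie in the same orbit of $\Mon^2(L)$, or equivalently of the stabilizer of $v$ in $O(M)$. We write $\cM_T$ for the space of marked manifolds carrying an involution $i$ with $i^*=\rho_T$. It has dimension $21-\rk(T)$. An automorphism is determined by its action on $H^2$ (see \cite[\S 4]{joumaah}), so we also write $(X,i)\in\cM_T$. Every non-symplectic involution occurs in some $\cM_T$. Following \cite{CCC}, we call $\cM_T$ \emph{irreducible} if all its pairs are deformation equivalent.

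\subsection*{Structure of the paper and main results}

In Section \ref{sect: lattices} we prove a result on isotropic vectors in $2$-elementary lattices (Proposition \ref{prop: key}), which controls the invariant lattices of large rank. In Section \ref{sect: limits} we show that a very general pair $(X,i)\in\cM_T$ is a limit of pairs of a larger family exactly when $X$ contains a prime exceptional divisor (Theorem \ref{thm: limits}).

Section \ref{sect: geography} contains the classification. It involves the following admissible lattices, where $N_T$ denotes the saturation of $T\oplus\IZ v$ in $M$.
\begin{itemize}
\item The lattices $\langle 2\rangle_\gamma$, $U(2)_\gamma$ and $\En_\gamma\cong U(2)\oplus E_8(2)$. Here $\gamma\in\{1,2\}$ is the divisibility of $v$ in the orthogonal complement of $T$ in $M$.
\item The lattices $\langle 2m\rangle_{x,y}$, for $m=x^2+y^2$ with $x\geq y\geq 1$ coprime.
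\item For $n\geq 3$, four types I--IV of lattices of rank two. Each of them is attached to an element $C$ of the class group of discriminant $4m$ or $m$ (Proposition \ref{prop: rank two}).
\item For $n\geq 3$, the lattices $P_k$ with $2\leq k\leq 10$ and $k\equiv 3-n \pmod 8$. For these, $N_T\cong\langle 2\rangle^{\oplus 2}\oplus\langle -2\rangle^{\oplus k}$ and all the coordinates of $v$ are odd.
\end{itemize}

\begin{thm}[{Theorem \ref{thm: max families}}]
Let $n\geq 2$. Every marked manifold of $\hskn$-type with a non-symplectic involution lies in the closure of a space $\cM_T$, with $T$ equivalent to one of the following lattices:
\begin{enumerate}
\item[(a)] $\langle 2\rangle_1$; $\langle 2\rangle_2$, if $4\mid n$; $\langle 2m\rangle_{x,y}$;
\item[(b)] $U(2)_1$; $U(2)_2$, if $n\geq 5$ is odd;
\item[(c)] the lattices of type \textup{I}, \textup{II}, \textup{III} with $C^2\neq 1$, and all those of type \textup{IV}.
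\end{enumerate}
None of these lattices can be omitted.
\end{thm}

We say that $(X,i)$ is a \emph{limit} of $\cM_T$ if the graph of $i$ is approximated by graphs of involutions in $\cM_T$ (Definition \ref{def: limit}). The class $\fp$ and the reciprocal classes which appear below are defined in Section \ref{subsec: rank two}.

\begin{thm}[{Theorem \ref{thm: max pairs}}]
Let $n\geq 2$. Every pair $(X,i)$, with $X$ of $\hskn$-type and $i$ a non-symplectic involution, is a limit of a space $\cM_T$, with $T$ equivalent to a lattice in \textup{(a)--(c)} or to one of the following:
\begin{enumerate}
\item[(d)] the lattices of type \textup{I}, \textup{II}, \textup{III} with $C$ non-reciprocal of order two, and $C\neq\fp$ for types \textup{I} and \textup{III} (dimension $19$);
\item[(e)] $\En_1$; $\En_2$, if $n\geq 5$ is odd (dimension $11$);
\item[(f)] the lattices $P_k$ (dimension $20-k$).
\end{enumerate}
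None of these lattices can be omitted. For $T$ in \textup{(a)--(f)}, the space $\cM_T$ is irreducible if and only if $T$ has rank one or is equivalent to $U(2)_1$ or $\En_1$.
\end{thm}

We do not compute the number of components in the reducible cases. In Section \ref{sect: examples} we write out the lists for $n\leq 10$ and relate the lattices $P_k$ to del Pezzo surfaces.

\subsection*{Notations and conventions}

We work over $\IC$. For a lattice $\Lambda$, we write $A_\Lambda=\Lambda^\vee/\Lambda$ for the discriminant group and $\Lambda(2)$ for $\Lambda$ with its form doubled. The lattice is \emph{$2$-elementary} if $2\Lambda^\vee\subset\Lambda$, and \emph{hyperbolic} if its signature is $(1,r)$ with $r\geq 0$. The divisibility $\divi(x)$ is the positive generator of $(x,\Lambda)$, and $\sigma_x$ is the reflection in $x$. Root lattices are negative definite, and $I_{p,q}$ is the odd unimodular lattice $\langle 1\rangle^{\oplus p}\oplus\langle -1\rangle^{\oplus q}$. A vector $u$ of $I_{p,q}$, or of $I_{p,q}(2)$, is \emph{characteristic} if $(u,x)\equiv x^2\pmod 2$ for all $x$, with respect to the form of $I_{p,q}$.

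\section{Admissible sublattices of \texorpdfstring{$L_n$}{Ln}}\label{sect: lattices}

\subsection{Signs and exceptional classes}

We will use the following facts.
\begin{enumerate}
\item[(L1)] For a primitive non-degenerate sublattice $\Lambda\subset M$, the isometry $\id_\Lambda\oplus(-\id_{\Lambda^\perp})$ extends to $M$ if and only if $\Lambda$ is $2$-elementary \cite[\S 1.5, \S 1.6]{nikulin}.
\item[(L2)] An indefinite even $2$-elementary lattice $\Lambda$ is determined by its signature and discriminant form, and $O(\Lambda)\to O(A_\Lambda)$ is onto \cite[Thm.~3.6.2, 3.6.3]{nikulin}. Hence an isometry between primitive $2$-elementary sublattices of $M$ with indefinite complements extends to $M$. Moreover, $\Lambda$ has a non-zero isotropic vector, by Nikulin's list in rank at most four and by Meyer's theorem otherwise.
\item[(L3)] If $\Lambda$ is even and contains $U^{\oplus 2}$, the orbit of a primitive vector $x$ under the isometries acting trivially on $A_\Lambda$ is determined by $x^2$ and by $x/\divi(x)\in A_\Lambda$ (Eichler's criterion, \cite[Prop.~3.3]{ghs}).
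\item[(L4)] For $p,q\geq 2$, the group $O(I_{p,q})$ is transitive on the primitive characteristic vectors of given square \cite{wall}.
\end{enumerate}

Let $T$ be admissible. We call $T$ \emph{negative} if $\rho_T$ extends to $M$ by $v\mapsto -v$, and \emph{positive} otherwise. By (L1), the negative lattices are the primitive hyperbolic $2$-elementary sublattices of $L$. For $m=1$ there are no positive lattices. For $m\geq 2$ they are the lattices $T=v^\perp\cap N$, where $N=N_T$ is a primitive $2$-elementary sublattice of $M$ of signature $(2,k)$ containing $v$. This is the dichotomy of \cite[Prop.~1.1, 2.1]{CCC}.

For a primitive $\delta\in L$ of negative square, let $H_\delta$ be the saturation of $\langle v,\delta\rangle$ in $M$.

\begin{defi}
The class $\delta$ is \emph{exceptional} if $\delta^2=-2$, or if $H_\delta$ contains an isotropic vector $w$ with $(v,w)\in\{1,2\}$. An admissible lattice is \emph{unnodal} if it contains no exceptional class, and \emph{minimal} if it contains no other admissible lattice.
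\end{defi}

Thus $T$ is unnodal if and only if $T$ has no vector of square $-2$ and $N_T$ has no isotropic vector $w$ with $(v,w)\in\{1,2\}$.

\begin{lemma}\label{lem: exceptional}
Let $T$ be admissible and let $\delta\in T$ be exceptional. Then either $\delta^2=-2$, or $\delta^2=-2m$ and $H_\delta$ is $2$-elementary. The lattice $T'=T\cap\delta^\perp$ is admissible, with $\rho_{T'}=\rho_T\sigma_\delta$. In particular, minimal lattices are unnodal.
\end{lemma}

\begin{proof}
If $\delta^2=-2$, then $\sigma_\delta$ is an isometry of $M$. Otherwise, the Gram matrix of $v,w$ shows that $H_\delta$ is $U$, $U(2)$ or $I_{1,1}(2)$. Hence $\delta^2=-v^2$, and by (L1) there is an isometry of $M$ equal to $-\id$ on $H_\delta$ and to $\id$ on $H_\delta^\perp$. Its restriction to $L$ is $\sigma_\delta$. In both cases $\sigma_\delta\in\Mon^2(L)$, and $\rho_T\sigma_\delta$ is an involution whose invariant lattice is the hyperbolic lattice $T'$.
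\end{proof}

\subsection{Isotropic vectors}

We denote by $\Lambda^0$ the span of the isotropic vectors of a lattice $\Lambda$.

\begin{lemma}\label{lem: splitting}
Let $\Lambda$ be an even $2$-elementary lattice and $e\in\Lambda$ a primitive isotropic vector. Then $e$ lies in an orthogonal summand $H$ of $\Lambda$, where $H\cong U$ if $\divi(e)=1$, and $H\cong U(2)$ or $I_{1,1}(2)$ otherwise. We have $2\Lambda\subset\Lambda^0$. If $H\cong U$ then $\Lambda^0=\Lambda$, and if $H\cong U(2)$ then $\Lambda^0$ contains every $x$ with $x^2\equiv 0\pmod 4$.
\end{lemma}

\begin{proof}
If $\divi(e)=1$, then $e$ lies in a copy of $U$, which splits off. Otherwise $\divi(e)=2$. Choose $y\in\Lambda^\vee$ with $(e,y)=1$ and put $H=\langle e,2y\rangle\subset\Lambda$. Then $H$ is $U(2)$ or $I_{1,1}(2)$. Since $(H,\Lambda)\subset 2\IZ$, the orthogonal projection of $\Lambda$ to $H\otimes\IQ$ lies in $2H^\vee=H$, so $H$ splits off.

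Let $f\in H$ be the primitive isotropic vector with $c=(e,f)>0$. Then $c=1,2,4$ in the three cases, and $2H\subset\langle e,f\rangle$. If $x\in H^\perp$ and $2c\mid x^2$, the vector $x+f-\frac{x^2}{2c}e$ is isotropic, hence $x\in\Lambda^0$. The remaining claims follow.
\end{proof}

\begin{prop}\label{prop: key}
Let $N$ be an even $2$-elementary lattice of signature $(2,k)$ with $k\geq 2$, and let $v\in N$ be primitive. Then exactly one of the following holds:
\begin{enumerate}
\item there is an isotropic vector $w\in N$ with $(v,w)\in\{1,2\}$;
\item $N\cong I_{2,k}(2)$ and $v$ is characteristic.
\end{enumerate}
\end{prop}

\begin{proof}
In case (2) we have $4\mid(v,w)$ for all isotropic $w$, so the two cases exclude each other.

Since $2N\subset N^0$, there are isotropic vectors $e$ with $d=(v,e)>0$. Choose one for which the $2$-adic valuation of $d$ is least and, subject to this, $d$ is least. Then $e$ is primitive. Put $J=\{x\in N : d\mid(v,x)\}$. We observe:
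\begin{equation}\label{eq: euclid}
\text{if $e_1,e_2$ are orthogonal isotropic vectors and $(v,e_1)=d$, then $e_2\in J$.}
\end{equation}
Indeed, the value $\gcd(d,(v,e_2))$ is attained on an isotropic vector of $\langle e_1,e_2\rangle$, so it equals $d$.

We first show that $d$ is a power of $2$. Write $N=H\oplus N'$, with $e,f\in H$ and $c=(e,f)$ as in the proof of Lemma \ref{lem: splitting}. The lattice $N'$ is indefinite, so it has a similar summand $H'$, with isotropic vectors $e',f'$ and $c'=(e',f')\in\{1,2,4\}$. By \eqref{eq: euclid} we have $2N'\subset (N')^0\subset J$. Write $(v,e')=(1-s)d$ with $s\in\IZ$. The vectors $e_1=e'+se$ and $e_2=c'f-scf'$ satisfy the assumptions of \eqref{eq: euclid}, so $c'f\in J$. Since also $e\in J$, the group $N/J\cong\divi(v)\IZ/d\IZ$ is a $2$-group. As $\divi(v)\leq 2$, our claim follows.

Suppose that (1) fails. Then $4\mid d$, hence $(v,N^0)\subset 4\IZ$ by the choice of $d$, and $N^0\neq N$. By Lemma \ref{lem: splitting} no isotropic vector has divisibility one, i.e.\ $N^0\subset 2N^\vee$. Since $I_{1,1}^{\oplus 2}\cong U\oplus I_{1,1}$, the lattice $H\oplus H'$ has a summand $U(2)$. Therefore $N^0$ contains all the vectors of square divisible by $4$.

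As $v$ is primitive, there is $y\in 2N^\vee\subset N$ with $(v,y)=2$. Then $y\notin N^0$, so $y^2\equiv 2\pmod 4$. For any $x\in N$ we get $(x+y)^2\equiv x^2+2\pmod 4$. Hence $x\in N^0$ if $x^2\equiv 0\pmod 4$, and $x+y\in N^0$ otherwise. In both cases $x\in 2N^\vee$ and $(v,x)\equiv x^2\pmod 4$. This means that $N=2N^\vee$ is an odd unimodular lattice with its form doubled, and that $v$ is characteristic.
\end{proof}

\section{Limits of involutions}\label{sect: limits}

Let $\mathcal{X}\to\Def(X)$ be the Kuranishi family of a marked manifold $X$, with the induced markings on its fibers $X_t$. For an admissible $T\subset\Pic(X)$, let $\Def(X,T)$ be the smooth locus where $T$ stays algebraic. The points with $\Pic(X_t)=T$, which we call \emph{very general}, are dense in it. They belong to $\cM_T$ by the Torelli theorem \cite[Thm.~1.3]{markman}, because $\rho_T$ is then a Hodge monodromy operator fixing an ample class. If $(X,i)\in\cM_T$, then $i$ extends to the family over $\Def(X,T)$ \cite[Thm.~2]{BeauInv}. In particular we have the following fact (cf.\ \cite[Lemma~3.6]{CCC}).

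\begin{lemma}\label{lem: closure}
A marked manifold $X$ is in the closure of $\cM_T$ if and only if $T\subset\Pic(X)$.
\end{lemma}

\begin{defi}\label{def: limit}
A pair $(X,i)\in\cM_T$ is a \emph{limit} of a subset $\mathcal{N}\subset\cM_{T'}$ if there are points $t_\nu\to 0$ in $\Def(X)$, with $(X_{t_\nu},i_\nu)\in\mathcal{N}$, such that the following holds. For every $x\in X$ there are $x_\nu\in X_{t_\nu}$ with $x_\nu\to x$ and $i_\nu(x_\nu)\to i(x)$ in $\mathcal{X}$.
\end{defi}

Fix a distance on $\mathcal{X}$. By compactness, the condition says that the graph of $i$ lies in the $\varepsilon_\nu$-neighborhood of the graph of $i_\nu$, with $\varepsilon_\nu\to 0$. Since the Kuranishi family is universal at all nearby points, a limit of limits of $\mathcal{N}$ is a limit of $\mathcal{N}$.

We recall some results on cones and on limits of graphs. For a hyperbolic lattice $T$, let $\IH_T$ be the hyperbolic space of positive lines in $T\otimes\IR$.
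\begin{enumerate}
\item[(G1)] A primitive $\delta\in L$ of negative square is a wall divisor if and only if $H_\delta$ contains a vector $w\neq 0$ with $w^2\geq -2$ and $|(v,w)|\leq m$ (\cite[Thm.~12.1]{BM}, \cite[Thm.~1.3]{mongardi}; see also \cite[Thm.~2.9]{KLM}). Wall divisors have bounded square. Those in $T$ define a locally finite set of hyperplanes of $\IH_T$, the \emph{walls}, which cut $\IH_T$ into \emph{chambers}.
\item[(G2)] Let $X$ be projective. The class of a prime divisor of negative square is a multiple of an exceptional class. The hyperplanes orthogonal to the exceptional classes of $\Pic(X)$ divide the positive cone into regions, one of which is the interior of the movable cone. A class of positive square in the closed movable cone is nef and big on some birational IHS model of $X$. See \cite[Thm.~1.5, Prop.~1.8, Lemma~6.22, Thm.~9.17]{markman}; our description of exceptional classes is that of \cite[Thm.~12.3]{BM}.
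\item[(G3)] Let $t_\nu\to 0$ in $\Def(X)$, with $(X_{t_\nu},i_\nu)\in\cM_{T'}$. A subsequence of the graphs of the $i_\nu$ converges to an effective cycle $Z+Y$ on $X\times X$, which acts on $H^2(X,\IZ)$ as $\rho_{T'}$. Here $Z$ is the graph of a bimeromorphic map, and no component of $Y$ dominates either factor (\cite[proof of Thm.~4.3]{huybrechts}, \cite[Thm.~3.2]{markman}).
\end{enumerate}

\begin{theorem}\label{thm: limits}
Let $T$ be admissible and let $(X,i)\in\cM_T$.
\begin{enumerate}
\item There is an unnodal lattice $T_0\subset T$ such that $(X,i)$ is a limit of $\cM_{T_0}$.
\item If $T$ is unnodal, $\Pic(X)=T$ and $(X,i)$ is a limit of $\cM_{T'}$, then $T'=T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $\kappa\in T$, let $\cM_T^\kappa\subset\cM_T$ be the subset where $\kappa$ is ample. These subsets cover $\cM_T$. We prove, by induction on $\rk(T)$, that there is an unnodal $T_0\subset T$ depending only on $T$ and $\kappa$ such that every pair in $\cM_T^\kappa$ is a limit of $\cM_{T_0}$.

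We may assume that $T$ is not unnodal and that $\cM_T^\kappa\neq\emptyset$. Then $\kappa$ is not orthogonal to any exceptional class of $T$. Choose an exceptional $\delta\in T$ whose hyperplane is nearest to $\kappa$ in $\IH_T$, and put
\[T'=T\cap\delta^\perp,\qquad h=\kappa+\sigma_\delta(\kappa)=\kappa+\rho_{T'}(\kappa).\]
The point $h$ is the foot of the perpendicular from $\kappa$ to $\delta^\perp$, so no other exceptional hyperplane meets the segment from $\kappa$ to $h$. By Lemma \ref{lem: exceptional} and induction, it suffices to show that each $(X,i)\in\cM_T^\kappa$ is a limit of $\cM_{T'}^h$. Since $(X,i)$ is a limit of very general pairs in $\cM_T^\kappa$, we may assume $\Pic(X)=T$. By (G2), $h$ is then in the closed movable cone of $X$.

Let $t\in\Def(X,T')$ be very general and close to $0$. The $(1,1)$-part $\kappa_t$ of $\kappa$ is a K\"ahler class on $X_t$, and $\kappa-\kappa_t$ is orthogonal to $T'$. As $\rho_{T'}$ is induced by an automorphism of $X_t$, the class $h=\kappa_t+\rho_{T'}(\kappa_t)$ is ample on $X_t$. Take a sequence $t_\nu\to 0$ of such points for which the graphs converge as in (G3), and let $\zeta$ be the birational map with graph $Z$. There is a proper closed subvariety $\Sigma\subset X$ such that $i_\nu(x_\nu)\to\zeta(x)$ whenever $x_\nu\to x\notin\Sigma$. We have to prove that $\zeta=i$.

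We claim that $\zeta_*h=h$. The class $h$ is nef and big on a birational model of $X$. So we can fix $N>0$ such that a general $B\in|Nh|$ is a prime divisor not contained in $\Sigma$. By Kawamata--Viehweg vanishing, $h^0(X,Nh)=\chi(Nh)=h^0(X_t,Nh)$ for all $t$ as above. By semicontinuity, $h^0(X_t,Nh)$ is constant near $0$ in $\Def(X,T')$, and by Grauert's theorem the linear systems $|Nh|$ form a projective bundle there. Thus $B$ is the limit of divisors $B_\nu\in|Nh|$ on $X_{t_\nu}$. A subsequence of the divisors $i_\nu(B_\nu)\in|Nh|$ converges to some $B'\in|Nh|$, which contains $\zeta(B\setminus\Sigma)$. Hence $N(h-\zeta_*h)$ is effective, and pairing with the movable class $h$ gives $h^2\geq(h,\zeta_*h)$. The classes $h$ and $\zeta_*h$ have the same square and lie in the positive cone. By the Hodge index theorem they are equal.

The same argument, with the same $\delta$ and $\zeta$, applies to multiples of all rational classes close to $\kappa$. So $\zeta_*$ is the identity on $T'$, and on $T$ it is $\id$ or $\sigma_\delta$. The second case is excluded because $\zeta_*$ preserves the movable cone. The image of $H^2(X,\IC)$ under the correspondence $Y$ is spanned by divisor classes, so $Y$ kills $H^{2,0}(X)$. Therefore $\zeta_*$ is $-\id$ on $H^{2,0}(X)$, hence on the transcendental lattice $T^\perp$. We conclude that $\zeta_*=\rho_T$. Then $\zeta$ fixes an ample class, so it is an automorphism, and $\zeta=i$.

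(2) By Lemma \ref{lem: closure} we have $T'\subset T$. Suppose that $T'\neq T$ and choose a very ample class $\kappa\notin T'$. In (G3) the graph of $i$ is contained in the limit cycle, so it equals $Z$. Hence $D=\rho_{T'}(\kappa)-\kappa$ is the image of $\kappa$ under the effective correspondence $Y$, and so $D$ is effective. It is also a non-zero vector of $T$ orthogonal to $T'$, which gives $D^2<0$. Distinct prime divisors pair non-negatively \cite[Prop.~4.2]{boucksom}, so some prime component of $D$ has negative square. By (G2), $T$ contains an exceptional class, a contradiction.
\end{proof}

\section{Geography in arbitrary dimension}\label{sect: geography}

By Lemma \ref{lem: closure} and Theorem \ref{thm: limits}, we have to classify the minimal and the unnodal lattices. We do this first, and then we turn to deformation types.

\subsection{Negative sublattices}

For $T$ negative, let $\gamma\in\{1,2\}$ be the divisibility of $v$ in the $2$-elementary lattice $K=T^{\perp_M}$. Since $M$ projects onto $K^\vee$, we have
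\begin{equation}\label{eq: gamma}
[N_T:T\oplus\IZ v]=\gamma,\qquad (v,N_T)=\tfrac{2m}{\gamma}\,\IZ.
\end{equation}
We record $\gamma$ as a subscript and write $\En=U(2)\oplus E_8(2)$.

\begin{prop}\label{prop: negative}
Up to equivalence, the negative lattices without vectors of square $-2$ are the following, each symbol denoting exactly one class:
\[\langle 2\rangle_1,\ U(2)_1,\ \En_1\ \ (\text{all }m);\qquad \langle 2\rangle_2\ \ (m\equiv 3\bmod 4);\qquad U(2)_2,\ \En_2\ \ (m\text{ even}).\]
They are unnodal, except for $U(2)_2$ and $\En_2$ when $m=2$.
\end{prop}

\begin{proof}
If $\rk(T)=1$, then $T\cong\langle 2\rangle$. Otherwise, Lemma \ref{lem: splitting} gives $T=U(2)\oplus T''$, since $U$ and $I_{1,1}(2)$ represent $-2$. As $U(2)$ represents all multiples of $4$, all squares in $T''$ are divisible by $4$. Being $2$-elementary, $T$ is then an even unimodular lattice with its form doubled. From $A_T\cong A_K$ we get $\rk(T)\leq 24-\rk(T)$, so $T$ is $U(2)$ or $\En$.

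By (L2), each of the three lattices has a unique primitive embedding in $M$. The complements are
\[U^{\oplus 3}\oplus E_8^{\oplus 2}\oplus\langle -2\rangle,\qquad U^{\oplus 2}\oplus U(2)\oplus E_8^{\oplus 2},\qquad U^{\oplus 2}\oplus U(2)\oplus E_8(2).\]
We fix $T\subset M$ and let $v\in K$ vary. By (L3) there is one orbit with $\gamma=1$. The vectors with $\gamma=2$ give non-zero elements $v/2\in A_K$ of square $m/2$ modulo $2$. Every such element occurs: represent it by $x/2$, with $x$ orthogonal to a summand $U$, and add to $x$ twice a suitable primitive vector of $U$. Such elements exist exactly for the stated values of $m$. They form one orbit of $O(A_K)\cong O(A_T)$, by Witt's theorem over $\mathbb{F}_2$. So (L2) and (L3) give a single equivalence class.

For $U(2)_2$ and $\En_2$ we may therefore assume, with $e,f$ the standard basis of $U(2)$, that
\begin{equation}\label{eq: glue}
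N_T=T+\IZ\,\tfrac{v+u_0}{2},\qquad u_0=f-\tfrac m2 e.
\end{equation}
The vector $w=(v+u_0)/2$ is isotropic and $(v,w)=m$. By \eqref{eq: gamma}, these two lattices are unnodal if and only if $m\neq 2$. If $\gamma=1$, an isotropic $w$ with $(v,w)\in\{1,2\}$ would force $m=1$ and $w=v+u$ with $u\in T$ of square $-2$. Finally, lattices of rank one are always unnodal.
\end{proof}

In the notation of \cite{CCC}, the lattices $\langle 2\rangle_1$, $\langle 2\rangle_2$, $U(2)_1$, $U(2)_2$ correspond to $\rho_a$, $\rho_b$, $\rho_1$, $\rho_2$.

\subsection{Positive sublattices of rank one and two}\label{subsec: rank two}

In this subsection and in the next one, $m\geq 2$. By (L2), a positive lattice of rank at most $20$ is determined up to equivalence by the isometry class of the pair $(N_T,v)$.

If $\rk(T)=1$, then $N_T\cong\langle 2\rangle^{\oplus 2}$ and we may take $v=(x,y)$, with $x\geq y\geq 1$ coprime and $x^2+y^2=m$. This defines $\langle 2m\rangle_{x,y}$. The rank one case is known: see \cite[Prop.~3.1]{CCC} and \cite{apostolov}.

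If $\rk(T)=2$, then $N_T$ is $U\oplus\langle 2\rangle$ or $U(2)\oplus\langle 2\rangle\cong I_{2,1}(2)$, and both embed primitively in $M$. We use their classical description by binary forms $[a,b,c]=aX^2+bXY+cY^2$:
\[Q_1=\{[a,2b,c]\}\cong U\oplus\langle 2\rangle,\qquad Q_2=\{[2a,2b,c]\}\cong U(2)\oplus\langle 2\rangle.\]
Here $a,b,c\in\IZ$, and the square of a form is half of its discriminant. The action $\varphi\mapsto\det(g)^{-1}\varphi\circ g$ identifies $\mathrm{PGL}_2(\IZ)$ with $SO(Q_1)$, and $O(Q_1)=SO(Q_1)\times\{\pm\id\}$. The isotropic vectors of $Q_1$ are the integer multiples of squares of linear forms, and
\begin{equation}\label{eq: values}
\bigl(\varphi,-(yX-xY)^2\bigr)=\varphi(x,y).
\end{equation}

The $\mathrm{PGL}_2(\IZ)$-orbits of primitive forms of discriminant $D>0$ form the class group $\Cl(D)$ of the quadratic ring of discriminant $D$, also when $D$ is a square (see \cite{wood}). The class of $-\varphi$ is the inverse of the class of $\varphi$. Borrowing a term from \cite{sarnak}, we call a class \emph{reciprocal} if its forms $\varphi$ are $\mathrm{SL}_2(\IZ)$-equivalent to $-\varphi$; such a class has order at most two. We define $\fp\in\Cl(4m)$ and, for $m\equiv 1\pmod 8$, $\fq\in\Cl(m)$ by
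\[\fp=\begin{cases}1 & m\equiv 0,1\pmod 4,\\ [2,0,-\frac m2] & m\equiv 2\pmod 4,\\ [2,2,\frac{1-m}2] & m\equiv 3\pmod 4,\end{cases}\qquad\qquad \fq=[2,1,\tfrac{1-m}{8}].\]
Notice that $\fp^2=1$.

\begin{prop}\label{prop: rank two}
The equivalence classes of positive lattices of rank two are in bijection with the classes $C$ in the following table, modulo the identifications in the last column.
\begin{center}
\begin{tabular}{|c|c|l|l|l|}
\hline
type & $N_T$ & vector $v$ & class & identifications\\ \hline\hline
\textup{I} & $Q_1$ & $\divi(v)=1$ & $C\in\Cl(4m)$ & $C\sim C^{-1}$\\ \hline
\textup{II} & $Q_1$ & $\divi(v)=2$ & $C\in\Cl(m)$ & $C\sim C^{-1}$\\ \hline
\textup{III} & $Q_2$ & not characteristic & $C\in\Cl(4m)$ & $C\sim C^{-1}\sim\fp C$\\ \hline
\textup{IV} & $Q_2$ & characteristic & $C\in\Cl(m)$ & $C\sim\fq C^{-1}$\\ \hline
\end{tabular}
\end{center}
Type \textup{II} occurs only for $m\equiv 1\pmod 4$, and type \textup{IV} only for $m\equiv 1\pmod 8$.
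\end{prop}

\begin{proof}
A primitive vector $v=[a,2b,c]\in Q_1$ of square $2m$ is either a primitive form of discriminant $4m$, or twice a primitive form of discriminant $m$, with $b$ odd. This gives types I and II.

The discriminant form of $Q_2$ has two non-zero isotropic elements. So $Q_2$ has two even overlattices of index two, one of which is $Q_1$. They are exchanged by the isometry $\theta:[2a,2b,c]\mapsto[2c,2b,a]$. Hence $O(Q_2)$ is generated by $-\id$, by $\theta$ and by the normal subgroup $G\subset\mathrm{PGL}_2(\IZ)$ which fixes the point $(1:0)\in\IP^1(\mathbb{F}_2)$. Let $v=[2a,2b,c]$, with $\gcd(a,b,c)=1$ and $m=b^2-2ac$. It is characteristic exactly when $a$ and $c$ are even. We will use Dirichlet's composition formula
\begin{equation}\label{eq: dirichlet}
[2A,B,A']=[2,B,AA']\cdot[A,B,2A']=[2,B,AA']\cdot[2A',B,A]^{-1},
\end{equation}
which holds whenever these forms are primitive.

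Suppose that $v$ is not characteristic. Applying $\theta$ if necessary, we may assume that $c$ is odd, i.e.\ that $v$ is a primitive form. A primitive form of discriminant $4m$ has a unique zero in $\IP^1(\mathbb{F}_2)$, so the $G$-orbits of such vectors correspond to the elements of $\Cl(4m)$. If $m\equiv 0,1\pmod 4$, then $a$ is even and $\theta(v)$ is not a primitive form, so the only identification comes from $-\id$. If $m\equiv 2,3\pmod 4$, then $a$ is odd, and by \eqref{eq: dirichlet} $\theta$ acts as $C\mapsto\fp C^{-1}$.

Suppose that $v$ is characteristic. Then $m\equiv 1\pmod 8$, and $v/2=[a,b,c/2]$ is a primitive form of discriminant $m$. Any such form has two zeros in $\IP^1(\mathbb{F}_2)$. The group $G$ preserves $b$ modulo $4$. Moving one zero or the other to $(1:0)$ gives opposite residues, as one sees on the forms $[A,B,A']$ and $[A',-B,A]$ with $A,A'$ even. So the $G$-orbits with $b\equiv 1\pmod 4$ correspond to the elements of $\Cl(m)$. The isometry $-\id$ changes the residue of $b$, while $\theta$ preserves it and acts as $C\mapsto\fq C^{-1}$, again by \eqref{eq: dirichlet}.
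\end{proof}

\begin{prop}\label{prop: rank two minimal}
The lattices of type \textup{IV} are minimal. A lattice of type \textup{I}, \textup{II} or \textup{III} is minimal if and only if $C^2\neq 1$. It is unnodal if and only if $C$ is not reciprocal, $C\neq 1$ and, for types \textup{I} and \textup{III}, $C\neq\fp$.
\end{prop}

\begin{proof}
Let $T'\subset T$ be admissible of rank one. If $T'$ is negative, then $T'\cong\langle 2\rangle$. If $T'$ is positive, then $T\cap(T')^\perp$ is the anti-invariant lattice of an involution of $M$ extending $\rho_T\rho_{T'}$, so it is $\langle -2\rangle$ by (L1). Together with Lemma \ref{lem: exceptional}, this shows that $T$ is minimal if and only if it has no vector of square $\pm 2$. In type IV all squares in $T$ are divisible by $4$.

In type III we have $Q_2=\{x\in Q_1:(v,x)\text{ is even}\}$, when $v$ is normalized to be a primitive form. So in types I--III the lattice $T$ is the orthogonal complement of $v$ in $Q_1$. If $u\in T$ and $u^2=\pm 2$, then $-\sigma_u\in SO(Q_1)$ sends $v$ to $-v$. Conversely, if $g\in SO(Q_1)$ sends $v$ to $-v$, then $g|_T$ has determinant $-1$, so $g=-\sigma_u$ for a primitive $u\in T$. Now $u^2$ divides $2\divi(u)$, and $u^2\equiv 2\pmod 8$ if $\divi(u)=2$ in $Q_1$. Hence $u^2=\pm 2$. This proves that $T$ is minimal if and only if $C\neq C^{-1}$. Moreover, $u^2=-2$ exactly when $g$ preserves the cone of positive definite forms, i.e.\ when $g\in\mathrm{PSL}_2(\IZ)$. So $T$ represents $-2$ if and only if $C$ is reciprocal.

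By \eqref{eq: values}, $N_T$ has an isotropic vector $w$ with $(v,w)\in\{1,2\}$ if and only if the form $v$ represents $\pm 1$ or $\pm 2$. This means $C=1$ in type II, and $C\in\{1,\fp\}$ in types I and III.
\end{proof}

\subsection{Positive sublattices of higher rank}\label{subsec: higher rank}

Let $2\leq k\leq 10$ and $j=k-2$, and assume that $m+j\equiv 0\pmod 8$, i.e.\ $k\equiv 3-n\pmod 8$. The lattice $I_{2,k}(2)$ is a summand of $I_{2,2}(2)\oplus E_8(2)$, so it embeds primitively in $U^{\oplus 4}\oplus E_8^{\oplus 2}=M$. Write $I_{2,k}=U\oplus I_{1,j+1}$, and let $\ell,E_0,\dots,E_j$ be an orthogonal basis of $I_{1,j+1}$ with $\ell^2=1$. The number $x=(m+j+4)/4$ is odd, and
\begin{equation}\label{eq: char vector}
v=x\ell-(x-2)E_0-E_1-\dots-E_j
\end{equation}
is a primitive characteristic vector of square $m$ in $I_{2,k}$. We denote by $P_k$ the positive lattice defined by the pair $(I_{2,k}(2),v)$. Then
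\[P_k=(U\oplus R)(2),\qquad R=v^\perp\subset I_{1,j+1},\]
and $R$ is even and negative definite, of rank $j+1$ and determinant $\pm m$.

\begin{prop}\label{prop: higher rank}
The unnodal positive lattices of rank at least three are, up to equivalence, the lattices $P_k$.
\end{prop}

\begin{proof}
All squares in $P_k$ are divisible by $4$, so $P_k$ is unnodal by Proposition \ref{prop: key}. Conversely, let $T$ be unnodal and positive of rank $k+1\geq 3$. By the same proposition, $N_T\cong I_{2,k}(2)$ and $v$ is characteristic. The square of a characteristic vector of a unimodular lattice is congruent to the signature modulo $8$, so $m\equiv 2-k\pmod 8$. The discriminant group of $N_T$ has length $k+2$, which is at most $\rk(N_T^\perp)=22-k$. Hence $k\leq 10$, and we conclude by (L4).
\end{proof}

\begin{cor}\label{cor: rank three}
For any $n\geq 2$, an admissible lattice of rank at least three contains an admissible lattice isometric to $\langle 2\rangle$ or to $U(2)$.
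\end{cor}

\begin{proof}
For negative lattices of rank at least two this follows from Lemma \ref{lem: splitting}, and for $P_k$ it is clear. In the remaining cases, Proposition \ref{prop: key} and the proof of Lemma \ref{lem: exceptional} give a primitive $2$-elementary lattice $H\subset N_T$ of signature $(1,1)$ containing $v$. The involutions of $M$ attached to $H$ and $N_T$ by (L1) commute, and their product shows that $N_T\cap H^\perp$ is $2$-elementary. This is a negative admissible sublattice of $T$ of rank at least two, so we are back in the first case.
\end{proof}

\subsection{Deformation types}

Let $\Gamma_T$ be the image in $O(T)$ of the stabilizer of $T$ in $\Mon^2(L)$. By \cite[Thm.~9.11]{joumaah}, the deformation types of pairs in $\cM_T$ correspond to the $\Gamma_T$-orbits of chambers in the cone $\{x^2>0\}\subset T\otimes\IR$. So, if $\cM_T$ is irreducible, then $\Gamma_T$ is transitive on the chambers of $\IH_T$. The converse holds as soon as $T^\perp\subset L$ contains a vector $s$ of square $2$, since the monodromy operator $-\sigma_s$ acts on $T$ as $-\id$.

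\begin{prop}\label{prop: irreducible}
If $T$ has rank one, or if $T$ is $U(2)_1$ or $\En_1$, then $\cM_T$ is irreducible.
\end{prop}

\begin{proof}
In all these cases $T^\perp$ contains $U$, so it is enough to see that there are no walls. This is clear in rank one. In the other two cases, by \eqref{eq: gamma}, a vector $w$ as in (G1) would lie in $T$ and have square $-2$.
\end{proof}

For $U(2)_1$ this is \cite[Prop.~3.8]{CCC}. We now show that all the other unnodal lattices give reducible spaces.

\begin{prop}\label{prop: reducible rank two}
If $T$ is unnodal of rank two and not equivalent to $U(2)_1$, then $\cM_T$ is reducible.
\end{prop}

\begin{proof}
Assume that $\Gamma_T$ is transitive on the chambers of the line $\IH_T$. We claim that, if two walls are at distance $d>0$, then $\Gamma_T$ contains a translation of length $2d$. Indeed, one chamber is bounded, so all chambers have the same length $\lambda$, and $d\in\lambda\IZ$. An element taking a chamber to the next one is the translation by $\lambda$ or the reflection in their common wall. Applying this to three consecutive chambers, we obtain the translation by $2\lambda$. The claim follows, and taking traces we find
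\begin{equation}\label{eq: trace}
(2\cosh d)^2=2\cosh(2d)+2\in\IZ.
\end{equation}

Let $T=U(2)_2$. By \eqref{eq: glue} and (G1), the vectors $(v+u_0)/2$ and $(v+u_0)/2-e$, of squares $0$ and $-2$, define two distinct walls. This contradicts the claim, because $O(T)$ is finite.

Now let $T$ be positive. In all four types we may regard $v=[a,2b,c]$ as a primitive vector of $Q_1$, with $2Q_1\subset N_T\subset Q_1$. We are free to act by $O(Q_1)$. Suppose that $0<|a|,|c|\leq m/2$. The isotropic vectors $w=-2Y^2$ and $w'=-2X^2$ of $N_T$ satisfy $(v,w)=2a$, $(v,w')=2c$ and $(w,w')=-4$. By (G1) their projections to $T\otimes\IQ$ define walls, whose distance $d$ satisfies $\cosh d=|1+2m/(ac)|$. Since \eqref{eq: trace} also holds for $d=0$, we deduce:
\begin{equation}\label{eq: divides}
0<|a|,|c|\leq m/2\quad\Longrightarrow\quad ac\mid 4m.
\end{equation}

Choose coordinates and sign so that $a>0$ is the least non-zero absolute value of the form $v$, and $|2b|\leq a$. In types I--III the form represents neither $\pm 1$ nor $\pm 2$, so $a\geq 3$. In type IV we have $a\geq 2$. If $c=0$, then $m=b^2$ and the value $a-2|b|$ must vanish; primitivity then gives $m=1$, which is excluded. Hence $|c|\geq a$. As $m>0$, we get $c<0$ and
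\[m=b^2+a|c|\geq 5b^2.\]
In particular $a,|c|\leq m/2$, so $a|c|=m-b^2$ divides $4m$.

If $b\neq 0$, then $4<4m/(m-b^2)\leq 5$, so equality holds. Then $a=|c|=2|b|$, hence $a=2$ and $m=5$. This is impossible, since $a=2$ occurs only in type IV, where $m\equiv 1\pmod 8$.

If $b=0$, then $T$ is of type I or III, $a\geq 3$ and $\gcd(a,c)=1$. The value $a+c$ is non-zero, so $|c|-a\geq a$. We apply \eqref{eq: divides} to the equivalent form $[a,2a,a+c]$ and find that $|c|-a$ divides $4|c|$, hence divides $4$. The only possibility is $v=[3,0,-7]$. But this form takes the value $-1$ at $(3,2)$, a contradiction.
\end{proof}

\begin{prop}\label{prop: reducible higher rank}
If $T$ is $\En_2$ or $P_k$, then $\cM_T$ is reducible.
\end{prop}

\begin{proof}
We have $T=(U\oplus R)(2)$, with $R=E_8$ in the first case. Throughout this proof we divide the bilinear form by $2$. Thus $v^2=m$, and the condition in (G1) reads $w^2\geq -1$, $|(v,w)|\leq m/2$. A bar denotes the orthogonal projection to $v^\perp$. Let $e,f$ be the standard basis of $U$, and put $|\beta|^2=-\beta^2$ for $\beta\in R\otimes\IR$.

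We use the upper half-space model of $\IH_T$, in which $(\beta,\tau)$ with $\tau>0$ stands for $f+\beta+\frac12(\tau^2+|\beta|^2)e$, and $e$ is the point at infinity. The hyperplane orthogonal to a negative vector $D+ce$, with $D\in R\otimes\IQ$, is the vertical hyperplane $(\beta,D)=-c$. The hyperplane orthogonal to a negative vector $u=f+D+ce$ is the hemisphere with center $D$ and radius $\sqrt{-u^2}$. When this hemisphere is a wall, we call the open ball of $R\otimes\IR$ below it a \emph{shadow}.

The vertical walls cut $R\otimes\IR$ into \emph{cells}. The other walls have bounded radius, so for each cell $\Pi$ there is a chamber $\cK_\Pi$ containing $\Pi\times\{\tau\gg 0\}$. It lies over $\Pi$ and above all hemispherical walls. Therefore, if the closure of $\Pi$ is covered by shadows, then $e$ is the only ideal boundary point of $\cK_\Pi$.

\smallskip
\noindent\textbf{Case $T=\En_2$.} Let $D\in 2E_8$ and $u=f+D+\frac12(|D|^2-m-4)e$. Then $u\equiv u_0\pmod{2T}$ and $u^2=-m-4$. By \eqref{eq: glue}, the vector $w=(v+u)/2$ lies in $N_T$, and $w^2=-1$, $(v,w)=m/2$. So each point of $2E_8$ is the center of a shadow of radius $\sqrt{m+4}>2$. These shadows cover $E_8\otimes\IR$, because $E_8$ has covering radius $1$ \cite[Ch.~4]{CS}. Hence some chamber has $e$ as its only ideal point.

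Put $e'=f$ if $4\mid m$, and otherwise $e'=e+f+\alpha$ for a root $\alpha\in E_8$. This is a primitive isotropic vector of $U\oplus E_8$, so it is an ideal point of some chamber too. If $\Gamma_T$ were transitive on chambers, one of its elements would send $e'$ to $\pm e$. However, $\Gamma_T$ fixes $u_0$ modulo $2T$, and $(e,u_0)$ is odd while $(e',u_0)$ is even.

\smallskip
\noindent\textbf{Case $T=P_k$.} We will find a closed polytope $P\subset R\otimes\IR$ with non-empty interior, bounded by vertical walls, which is contained in a shadow and disjoint from $R$. This is enough. Indeed, let $\Pi$ be a cell inside $P$ and $\Pi'$ a cell with $0$ in its closure. An isometry $g\in O(T)$ taking $\cK_{\Pi'}$ to $\cK_\Pi$ must fix $e$, up to sign. So it preserves $\tau$ and induces an isometry of $R\otimes\IR$ which takes $\Pi'$ to $\Pi$. It also preserves $R$, whose points correspond to the isotropic vectors $u\in T$ with $(u,e)=1$. The image of $0$ then lies in $P\cap R$, which is absurd.

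Let $D\in I_{1,j+1}$ satisfy $D^2\in\{0,-1\}$ and $0<|(v,D)|\leq m/2$. Applying (G1) to $w=D+ce$ and to $w=f-D$, we see that $D$ gives
\begin{equation}\label{eq: walls}
\text{the vertical walls }(\beta,D)\in\IZ\quad\text{and the shadow }|\beta|^2<2(\beta,D).
\end{equation}
This shadow has center $-\bar D$ and radius $|\bar D|$. With $v$ as in \eqref{eq: char vector}, put $F=\ell-E_0$. Then $F^2=0$, $(v,F)=2$, and $(v,E_r)=1$ for $1\leq r\leq j$. The vectors $\bar F$ and $E_r-F/2$ form an orthogonal basis of $R\otimes\IR$. In the coordinates $y=(\beta,F)$ and $z_r=(\beta,E_r-F/2)$ we have
\[|\beta|^2=\frac m4y^2+\sum_{r=1}^jz_r^2.\]
We distinguish three possibilities.

\smallskip
(i) Let $j=0$, so that $8\mid m$. Then $R\cong\langle -m\rangle$ is given by $y\in 2\IZ$. The class $D=2F$ gives the walls $2y\in\IZ$, and $D=\frac m4F$ gives the shadow $0<y<2$. We take $P=\{\frac12\leq y\leq 1\}$.

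\smallskip
(ii) Let $j\geq 1$ and $m\geq 6$. For odd $\lambda$ with $|\lambda|\leq m/2$, the class $D=E_r+\frac{\lambda-1}2F$ gives the walls $z_r+\frac\lambda2y\in\IZ$. Using $\lambda=\pm 1,\pm 3$, we define $P$ by
\[\frac y2\leq z_1-1\leq\min\Bigl\{\frac{3y}2,\,1-\frac{3y}2\Bigr\},\qquad |z_r|\leq\frac y2\quad(2\leq r\leq j).\]
On $P$ we have $0\leq y\leq\frac12$, $0\leq z_1-1\leq\frac12$, and $|z_r|\leq\frac14$ for $r\geq 2$. A point $\beta\in P\cap R$ would have $y=0$, hence $|\beta|^2=1$, whereas $R$ is even. Let now $\lambda$ be the largest odd integer not exceeding $m/2$; then $\lambda\geq m/8$. For $r=1$, the corresponding shadow is
\[y\Bigl(\frac m4y-\lambda\Bigr)+(z_1-1)^2+\sum_{r=2}^jz_r^2<1.\]
Since $j\leq 8$, the left-hand side is at most $\frac14+\frac7{16}<1$ on $P$.

\smallskip
(iii) Let $2\leq m\leq 5$. Then $j=8-m$ and $x=3$, so $v$ is the anticanonical class of a del Pezzo surface of degree $m$. The lattice $R$ is $E_7$, $E_6$, $D_5$ or $A_4$, of rank $9-m$. Let $\mathcal{E}$ be the finite set of classes $E\in I_{1,j+1}$ with $E^2=-1$ and $(v,E)=1$. They satisfy $|\bar E|^2=1+\frac1m$. Put $p=\bar E_1$, so that $(p,E)\in\IZ-\frac1m$, and let
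\[P=\bigl\{p+\xi\ :\ \tfrac1m-1\leq(\xi,E)\leq\tfrac1m\ \text{ for all }E\in\mathcal{E}\bigr\}.\]
By \eqref{eq: walls}, $P$ is bounded by walls, and the open ball $B$ with center $p$ and squared radius $1+\frac1m$ is a shadow. The Weyl group of $R$ preserves $\mathcal{E}$ and acts irreducibly on $R\otimes\IR$. Hence the numbers $(\xi,E)$, for $E\in\mathcal{E}$, have mean $0$ and mean square $(1+\frac1m)|\xi|^2/(9-m)$. Numbers in $[\frac1m-1,\frac1m]$ with mean $0$ have mean square at most $\frac1m(1-\frac1m)$. So on $P$ we have
\[|\xi|^2\leq\frac{(9-m)(m-1)}{m(m+1)}<1+\frac1m,\]
i.e.\ $P\subset B$. Finally, for $\beta\in R$ the integer $(E_1-\beta)^2=\frac1m-|p-\beta|^2$ is odd and smaller than $1$. Hence $|p-\beta|^2\geq 1+\frac1m$, and $B\cap R=\emptyset$.
\end{proof}

\subsection{The maximal families}

We can now prove the results stated in the Introduction.

\begin{theorem}\label{thm: max families}
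Let $n\geq 2$. Every marked manifold of $\hskn$-type with a non-symplectic involution lies in the closure of a space $\cM_T$, with $T$ equivalent to one of the following lattices:
\begin{enumerate}
\item[(a)] $\langle 2\rangle_1$; $\langle 2\rangle_2$, if $4\mid n$; $\langle 2m\rangle_{x,y}$;
\item[(b)] $U(2)_1$; $U(2)_2$, if $n\geq 5$ is odd;
\item[(c)] for $n\geq 3$, the lattices of type \textup{I}, \textup{II}, \textup{III} with $C^2\neq 1$, and all those of type \textup{IV}.
\end{enumerate}
For each of these lattices, a very general point of $\cM_T$ is not in the closure of any other $\cM_{T'}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem: closure}, we have to show that these are the minimal lattices. Lattices of rank one are minimal, and they are listed in (a). Lattices of rank at least three are not minimal, by Corollary \ref{cor: rank three}. Positive lattices of rank two are covered by Proposition \ref{prop: rank two minimal}. A minimal negative lattice of rank two is unnodal, so it appears in (b) by Proposition \ref{prop: negative}. Conversely, let $T$ be as in (b). It does not contain $\langle 2\rangle$. A positive $T'\subset T$ of rank one would give $m\geq 2$ and $2\in(v,N_{T'})\subset(v,N_T)$, contradicting \eqref{eq: gamma}.
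\end{proof}

\begin{rem}
By Corollary \ref{cor: rank three}, if $(X,i)$ deforms in dimension $d\leq 18$, then $X$ is in the closure of one of the four spaces given by $\langle 2\rangle_1$, $\langle 2\rangle_2$, $U(2)_1$ and $U(2)_2$, whatever the value of $n$.
\end{rem}

\begin{theorem}\label{thm: max pairs}
Let $n\geq 2$. Every pair $(X,i)$, with $X$ of $\hskn$-type and $i$ a non-symplectic involution, is a limit of a space $\cM_T$, with $T$ equivalent to a lattice in \textup{(a)--(c)} or to one of the following:
\begin{enumerate}
\item[(d)] for $n\geq 3$, the lattices of type \textup{I}, \textup{II}, \textup{III} with $C$ non-reciprocal of order two, and $C\neq\fp$ for types \textup{I} and \textup{III};
\item[(e)] $\En_1$; $\En_2$, if $n\geq 5$ is odd;
\item[(f)] for $n\geq 3$, the lattices $P_k$ with $2\leq k\leq 10$ and $k\equiv 3-n\pmod 8$.
\end{enumerate}
For $T$ in \textup{(a)--(f)}, a very general pair in $\cM_T$ is not a limit of any other $\cM_{T'}$. The space $\cM_T$ is irreducible if and only if $T$ has rank one or is equivalent to $U(2)_1$ or $\En_1$.
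\end{theorem}

\begin{proof}
By Propositions \ref{prop: negative}, \ref{prop: rank two minimal} and \ref{prop: higher rank}, the lattices in (a)--(f) are exactly the unnodal ones. The first two assertions then follow from Theorem \ref{thm: limits}. The last one follows from Propositions \ref{prop: irreducible}, \ref{prop: reducible rank two} and \ref{prop: reducible higher rank}.
\end{proof}

\section{Examples}\label{sect: examples}

For $m\leq 9$ all the class groups in Proposition \ref{prop: rank two} are trivial, and the two theorems give the table below. The last column lists the families which are maximal only as families of pairs, with their dimensions in brackets. For $n\leq 5$, the two middle columns recover the list of \cite[Thm.~3.11]{CCC}.

\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
$n$ & dimension $20$ & dimension $19$ & further families of pairs\\ \hline\hline
$2$ & $\langle 2\rangle_1$ & $U(2)_1$ & $\En_1$ [11]\\ \hline
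$3$ & $\langle 2\rangle_1$, $\langle 4\rangle_{1,1}$ & $U(2)_1$ & $P_8$ [12], $\En_1$ [11]\\ \hline
$4$ & $\langle 2\rangle_1$, $\langle 2\rangle_2$ & $U(2)_1$ & $P_7$ [13], $\En_1$ [11]\\ \hline
$5$ & $\langle 2\rangle_1$ & $U(2)_1$, $U(2)_2$ & $P_6$ [14], $\En_1$ [11], $\En_2$ [11]\\ \hline
$6$ & $\langle 2\rangle_1$, $\langle 10\rangle_{2,1}$ & $U(2)_1$ & $P_5$ [15], $\En_1$ [11]\\ \hline
$7$ & $\langle 2\rangle_1$ & $U(2)_1$, $U(2)_2$ & $P_4$ [16], $\En_1$ [11], $\En_2$ [11]\\ \hline
$8$ & $\langle 2\rangle_1$, $\langle 2\rangle_2$ & $U(2)_1$ & $P_3$ [17], $\En_1$ [11]\\ \hline
$9$ & $\langle 2\rangle_1$ & $U(2)_1$, $U(2)_2$ & $P_2$ [18], $\En_1$ [11], $\En_2$ [11], $P_{10}$ [10]\\ \hline
$10$ & $\langle 2\rangle_1$ & $U(2)_1$, type IV & $P_9$ [11], $\En_1$ [11]\\ \hline
\end{tabular}
\end{center}

For $3\leq n\leq 9$ and $k=11-n$, the vector \eqref{eq: char vector} is the anticanonical class of a del Pezzo surface of degree $n-1$. For $n=3,\dots,7$ the invariant lattice $P_k$ is therefore $U(2)\oplus R(2)$, with $R=E_7$, $E_6$, $D_5$, $A_4$ and $A_2\oplus A_1$ respectively. These families show the difference between the two theorems. The manifolds in $\cM_{P_k}$ lie in the closure of a family with invariant lattice $U(2)$, but the involution of a very general one is not a limit of involutions of any larger family.

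The first lattice in (c) occurs for $n=10$. It is given by $v=(3,1,1)\in I_{2,1}(2)$, and its Gram matrix is
\[\begin{pmatrix}0&6\\6&-4\end{pmatrix}.\]
An example in (d) is the form $v=[3,8,0]$, for $n=17$. Indeed, the $\mathrm{SL}_2(\IZ)$-classes of primitive forms of discriminant $s^2$ are represented by $[a,s,0]$ with $a\in(\IZ/s\IZ)^\times$, and $\Cl(s^2)\cong(\IZ/s\IZ)^\times/\{\pm 1\}$. The class of $a$ is reciprocal if and only if $a^2\equiv -1\pmod s$.

If $n=p^2+1$ for an odd prime $p$, the same description shows that $\Cl(4m)$ is cyclic of order $(p-1)/2$. So types I--III contribute to (c) as soon as $p\geq 7$, and the number of maximal moduli spaces of dimension $19$ is unbounded as $n$ grows. In contrast, for every $n$ there are at most four maximal moduli spaces of pairs of dimension less than $19$, up to equivalence.

\end{document}
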